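\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\dd}{\mathsf d}
\newcommand{\g}{\mathfrak}
\newcommand{\ood}{{\overline 1}}
\newcommand{\eev}{{\overline 0}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathscr H}
\newcommand{\cB}{\mathscr B}
\newcommand{\cD}{\mathscr D}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
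\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability and restriction]{Stability and restriction for unitary representations of locally convex Lie supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Stability Theorem for smooth and for analytic unitary representations holds for every Lie supergroup modeled on a locally convex space. It was known for Banach--Lie supergroups and for Fr\'echet--Lie supergroups with the Trotter property. We need no metrizability, completeness or exponential function, and the infinitesimal action may be given on a dense subalgebra only. As a consequence, representations can be restricted along any morphism whose source or target has an exponential function. Without such a hypothesis the Restriction Theorem is false. We construct one counterexample among Fr\'echet--Lie supergroups, and another among analytic Lie supergroups with complete model spaces.
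\end{abstract}

\maketitle

\section{Introduction}

Since the work of Carmeli, Cassinelli, Toigo and Varadarajan \cite{CCTV}, the analytic theory of unitary representations of Lie supergroups has been phrased in terms of Harish--Chandra pairs $(G,\g g)$. A representation consists of a unitary representation $(\pi,\cH)$ of the Lie group $G$ and a compatible action of the Lie superalgebra $\g g=\g g_\eev\oplus\g g_\ood$. The odd operators are usually unbounded. They are required to act on the space $\cH^\infty$ of all smooth vectors of $\pi$, or on the space $\cH^\omega$ of all analytic vectors. This choice of domain raises two questions.
\begin{enumerate}
\item[(i)] In examples $\g g$ acts at first on some other dense subspace, and one has only a \emph{pre-representation}. Does it determine an action on $\cH^\infty$ and on $\cH^\omega$?
\item[(ii)] A subgroup usually has more smooth and analytic vectors than $G$. Can a representation nevertheless be restricted to a subsupergroup?
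\end{enumerate}
Affirmative answers are called the \emph{Stability Theorem} and the \emph{Restriction Theorem}.

The finite dimensional case is treated in \cite{CCTV}. Merigon, Neeb and Salmasian proved both theorems for Banach--Lie supergroups \cite[Thms.~4.10 and 4.12]{MNS}. The most general result known to us is due to Neeb and Salmasian \cite[Thm.~6.14]{NeSa1}, and it underlies their GNS construction \cite{NeSa2}. It assumes that $\g g$ is a Fr\'echet space and that $G$ has the \emph{Trotter property}, that is, a smooth exponential function for which the Trotter product formula holds. The arguments of \cite{MNS} and \cite{NeSa1} rest on identifying $\cH^\infty$ with the common domain of all products of generators of one-parameter groups. Neeb, Salmasian and Zellner removed the Trotter property from this identification, and also showed that the identification can fail when $\g g_\eev$ is not a Fr\'echet space \cite[Sec.~1]{NSZ}. Without an exponential function it cannot be stated. Han and Saluta recently showed that an exponential function need not exist even when the model space is complete \cite{HaSa}.

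In this article we settle both questions for Lie supergroups modeled on locally convex spaces. The two answers are different.

\emph{The Stability Theorem holds for every Lie supergroup}, in its smooth and in its analytic form (Theorem~\ref{thm-stab}). This covers, for instance, supergroups whose underlying group is a direct limit of finite dimensional Lie groups, or a group of compactly supported gauge transformations or diffeomorphisms of a noncompact manifold. Our notion of pre-representation is also weaker than the earlier ones. Only a dense subalgebra of $\g g$ has to act, and essential skew-adjointness is required only for squares of odd elements and for a set of topological generators of $\g g_\eev$.

\emph{The Restriction Theorem holds whenever one of the two groups has an exponential function}. It is enough that the squares $[y,y]$ of the odd elements of the subsupergroup generate one-parameter subgroups of $G$ (Theorem~\ref{thm-res}).

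\emph{The Restriction Theorem is false in general} (Theorem~\ref{thm-counter}). Its smooth form fails for Fr\'echet--Lie supergroups. Both forms fail for analytic Lie supergroups with complete model spaces. The first example yields Fr\'echet--Lie groups without an exponential function; the groups in \cite{HaSa} are not metrizable. We do not know whether a counterexample can be Fr\'echet and analytic at once.

For the positive results we return to an idea of \cite{CCTV}. Let $Q_y$ be the symmetric operator attached to $y\in\g g_\ood$. One deduces the regularity of $Q_yv$ from that of $g\mapsto Q_y\pi(g)v$. We show that the interpolation inequality of \cite[Lem.~2.3]{MNS}, applied to difference quotients and to Taylor coefficients in an arbitrary chart, makes this map smooth, or analytic, jointly in $y$ and $g$. Conjugacy invariance then follows by differentiating a scalar function on $G$.

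Section~\ref{sec-not} fixes notation. Section~\ref{sec-vec} contains the regularity result just described, and Section~\ref{sec-rep} the Stability and Restriction Theorems. Section~\ref{sec-counter} reduces the counterexamples to the existence of certain Lie groups of infinite matrices. These groups are constructed in Appendices~\ref{app-F} and~\ref{app-an}.

\section{Notation and preliminaries}\label{sec-not}

Locally convex spaces are Hausdorff, but need not be complete. We use the calculus of \cite{GlNe}. A map is \emph{smooth} if it is continuous and all its iterated directional derivatives exist and are jointly continuous. It is \emph{analytic} if it extends locally to a complex analytic map between the complexifications, in the sense of \cite{BoSi}. Throughout, $r\in\{\infty,\omega\}$, and $C^r$ means smooth or analytic accordingly. When $r=\omega$, all groups, supergroups and morphisms are understood to be analytic.

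Lie groups are modeled on locally convex spaces and are not assumed to have an exponential function. The identity component of $G$ is $G^\circ$. We call $x\in\Lie(G)$ \emph{integrable} if $x=\gamma'(0)$ for a smooth homomorphism $\gamma:\R\to G$.

\begin{definition}
A \emph{Lie supergroup} is a pair $(G,\g g)$ of the following kind.
\begin{enumerate}
\item[(i)] $\g g=\g g_\eev\oplus\g g_\ood$ is a real Lie superalgebra and a topological direct sum of locally convex spaces, and its bracket is continuous.
\item[(ii)] $G$ is a Lie group with Lie algebra $\g g_\eev$.
\item[(iii)] There is given a smooth action $\Ad:G\times\g g\to\g g$ by even automorphisms which extends the adjoint action, and whose derived action is the bracket.
\end{enumerate}
It is \emph{analytic} if $G$ and $\Ad$ are analytic. A \emph{morphism} $(\phi,\varphi):(H,\g h)\to(G,\g g)$ consists of a homomorphism $\phi$ of Lie groups and a continuous $\phi$-equivariant homomorphism $\varphi$ of Lie superalgebras which extends $\Lie(\phi)$. If both maps are injective, $(H,\g h)$ is an \emph{integral subsupergroup}.
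\end{definition}

Inner products are linear in the first argument. For operators on a Hilbert space, $S\prec T$ means that $T$ extends $S$, and $\overline S$ is the closure of $S$. Part (ii) of the next lemma goes back to \cite[Lem.~1]{CCTV}.

\begin{lemma}\label{lem-op}
Let $\cB$ be a dense subspace of a Hilbert space.
\begin{enumerate}
\item[(i)] If $\cB$ is invariant under a continuous unitary one-parameter group and lies in the domain of its generator, then $\cB$ is a core for the generator.
\item[(ii)] If $S:\cB\to\cB$ is symmetric and $S^2$ is essentially self-adjoint, then $S$ is essentially self-adjoint and $\overline S^{\,2}=\overline{S^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite[Thm.~VIII.10]{ReSi}. In (ii) we have $S^2\geq0$, so $(S^2+1)\cB$ is dense. This space lies in both spaces $(S\pm i)\cB$, so $S$ is essentially self-adjoint. The self-adjoint operator $\overline S^{\,2}$ extends $S^2$ and is therefore its closure.
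\end{proof}

\section{Smooth and analytic vectors}\label{sec-vec}

Let $(\pi,\cH)$ be a continuous unitary representation of a Lie group $G$. We write $\cH^r$ for the space of those $v$ whose orbit map $\pi^v(g)=\pi(g)v$ is $C^r$. For $v\in\cH^\infty$ and $x\in\Lie(G)$, let $\dd\pi(x)v$ be the derivative of $\pi^v$ at $1$ in the direction $x$. Thus the domain of $\dd\pi(x)$ is $\cH^\infty$. The left invariant vector field of $x$ maps $\pi^v$ to the orbit map of $\dd\pi(x)v$. Hence $\dd\pi$ is a representation of $\Lie(G)$ which preserves $\cH^r$. Its operators are skew-symmetric because $\pi$ is unitary.

Let $M$ be an open subset of a locally convex space $E$. We call $f:M\to\cH$ \emph{$r$-admissible} if $(g,m)\mapsto\pi(g)f(m)$ is $C^r$ on $G\times M$. Such a map takes values in $\cH^r$. The orbit map of any $v\in\cH^r$, read in a chart of $G$, is $r$-admissible.

\begin{lemma}\label{lem-adm}
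If $f$ is $r$-admissible, then so is its differential $df:M\times E\to\cH$. The map $(x,m)\mapsto\dd\pi(x)f(m)$ is $C^r$ on $\Lie(G)\times M$, and its derivative in the direction $(0,h)$ is $\dd\pi(x)df(m,h)$.
\end{lemma}

\begin{proof}
The two partial differentials of $(g,m)\mapsto\pi(g)f(m)$ are $C^r$, and mixed partial derivatives commute.
\end{proof}

\begin{proposition}\label{prop-reg}
Let $W$ be a real locally convex space and $q:W\to\Lie(G)$ a continuous map with $q(0)=0$. Let $Q_y:\cH^r\to\cH$ be linear operators, depending linearly on $y\in W$, such that
\begin{equation}\label{eq-interp}
\|Q_yw\|^2\leq\|w\|\cdot\|\dd\pi(q(y))w\|\qquad(y\in W,\ w\in\cH^r).
\end{equation}
Then for every $r$-admissible $f$ the map $Qf(y,m)=Q_yf(m)$ is $C^r$ on $W\times M$. Its derivative at $(y,m)$ in the direction $(z,h)$ is $Q_zf(m)+Q_ydf(m,h)$.
\end{proposition}

\begin{proof}
We have
\[
Q_yf(m)-Q_{y_0}f(m_0)=Q_{y-y_0}f(m)+Q_{y_0}\big(f(m)-f(m_0)\big).
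\]
By \eqref{eq-interp} and Lemma~\ref{lem-adm}, both terms tend to $0$ as $(y,m)\to(y_0,m_0)$. So $Qf$ is continuous.

Next put $w_t=t^{-1}(f(m+th)-f(m))-df(m,h)\in\cH^r$. By Lemma~\ref{lem-adm}, both $w_t$ and $\dd\pi(q(y))w_t$ tend to $0$ as $t\to0$. Hence $Q_yw_t\to0$, and
\[
t^{-1}\big(Q_{y+tz}f(m+th)-Q_yf(m)\big)=Q_zf(m+th)+Q_ydf(m,h)+Q_yw_t
\]
converges to $Qf(z,m)+Q(df)(y,(m,h))$. Since $df$ is again $r$-admissible, induction on $k$ shows that $Qf$ is $C^k$ for all $k$ and all $r$-admissible $f$.

Now let $r=\omega$. We prove analyticity near $W\times\{m_0\}$, and may assume that $m_0=0$. By Lemma~\ref{lem-adm} there are a continuous seminorm $p$ on $E^\C$, a $0$-neighborhood $V\subseteq\Lie(G)$ and a constant $C$ such that $f$ and all maps $\dd\pi(x)f$, $x\in V$, extend to complex analytic maps $\{p<1\}\to\cH$ bounded by $C$. Let $P_k$ be the homogeneous Taylor polynomials of $f$ at $0$, extended to $E^\C$. By Lemma~\ref{lem-adm} they take values in $\cH^\omega$, and the Taylor polynomials of $\dd\pi(x)f$ are the maps $\dd\pi(x)P_k$. The Cauchy estimates bound both $\|P_k(h)\|$ and $\|\dd\pi(x)P_k(h)\|$ by $Cp(h)^k$.

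Choose an open $0$-neighborhood $W_0\subseteq q^{-1}(V)$. Then \eqref{eq-interp} gives
\[
\|Q_yP_k(h)\|\leq Cp(h)^k\qquad(y\in W_0,\ h\in E^\C).
\]
Since $Qf$ is smooth, each map $(y,h)\mapsto Q_yP_k(h)$ extends to a continuous polynomial on $W^\C\times E^\C$ which is linear in $y$. The sum of these polynomials converges uniformly on $(W_0+iW_0)\times\{p<\frac12\}$, so it is complex analytic there. For real $y$ and $h$ the sum is $Q_yf(h)$, as one sees by applying \eqref{eq-interp} to $f(h)-\sum_{k\leq n}P_k(h)$. Finally, $Qf$ is linear in $y$ and $W_0$ is absorbing, so $Qf$ is analytic near all of $W\times\{0\}$.
\end{proof}

\section{Representations of locally convex Lie supergroups}\label{sec-rep}

Let $(G,\g g)$ be a Lie supergroup, and put $\zeta=e^{\pi i/4}$.

\begin{definition}\label{def-rep}
A \emph{$C^r$ unitary representation} of $(G,\g g)$ is a triple $(\pi,\rho^\pi,\cH)$ such that:
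\begin{enumerate}
\item[(i)] $\pi$ is a unitary representation of $G$ by even operators on a $\mathbb Z_2$-graded Hilbert space $\cH$, and $\cH^r$ is dense;
\item[(ii)] $\rho^\pi:\g g\to\End_\C(\cH^r)$ is a representation of Lie superalgebras which agrees with $\dd\pi$ on $\g g_\eev$;
\item[(iii)] $\zeta^{-1}\rho^\pi(y)$ is symmetric for all $y\in\g g_\ood$;
\item[(iv)] $\pi(g)\rho^\pi(y)\pi(g)^{-1}=\rho^\pi(\Ad(g)y)$ for all $g\in G$ and $y\in\g g_\ood$.
\end{enumerate}
With bounded even intertwiners as morphisms, these triples form a category $\Rep^r(G,\g g)$.
\end{definition}

Suppose that $\pi$ satisfies (i), and put $T_y=-\frac i2\dd\pi([y,y])$ for $y\in\g g_\ood$. A \emph{family of square roots on $\cH^r$} is a family of odd symmetric operators $Q_y:\cH^r\to\cH$, depending linearly on $y\in\g g_\ood$, such that
\begin{equation}\label{eq-root}
\|Q_yv\|^2=\la T_yv,v\ra\qquad(v\in\cH^r).
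\end{equation}
We do not assume that $Q_y$ preserves $\cH^r$. The operators $\zeta^{-1}\rho^\pi(y)$ of a $C^r$ unitary representation form such a family. Every such family satisfies \eqref{eq-interp} with $q(y)=\frac12[y,y]$. By Proposition~\ref{prop-reg},
\begin{equation}\label{eq-joint}
(y,g)\mapsto Q_y\pi(g)v\ \text{ is $C^r$ on $\g g_\ood\times G$ for every }v\in\cH^r.
\end{equation}
Let $G_Q$ be the group of all $g\in G$ such that $\pi(g)Q_y\pi(g)^{-1}=Q_{\Ad(g)y}$ for every $y$. Let $\g s_Q$ be the set of all $x\in\g g_\eev$ such that
\begin{equation}\label{eq-weak}
\la Q_{[x,y]}v,w\ra+\la Q_y\dd\pi(x)v,w\ra+\la Q_yv,\dd\pi(x)w\ra=0
\end{equation}
for every $y\in\g g_\ood$ and $v,w\in\cH^r$.

\begin{proposition}\label{prop-roots}
Let $Q$ be a family of square roots on $\cH^r$.
\begin{enumerate}
\item[(i)] $\g s_Q$ is a closed subalgebra of $\g g_\eev$. If $\g s_Q=\g g_\eev$, then $G^\circ\subseteq G_Q$.
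\item[(ii)] If $G_Q=G$, then every $Q_y$ preserves $\cH^r$, and $\rho^\pi(x+y)=\dd\pi(x)+\zeta Q_y$, for $x\in\g g_\eev$ and $y\in\g g_\ood$, defines a $C^r$ unitary representation.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Lie algebra $\g g_\eev$ acts on the real trilinear maps $\g g_\ood\times\cH^r\times\cH^r\to\C$, and $\g s_Q$ is the annihilator of $(y,v,w)\mapsto\la Q_yv,w\ra$. So it is a subalgebra. The middle term of \eqref{eq-weak} equals $\la\dd\pi(x)v,Q_yw\ra$. Hence all three terms are continuous in $x$, and $\g s_Q$ is closed.

By \eqref{eq-joint} the function $F(g)=\la Q_{\Ad(g)y}\pi(g)v,\pi(g)w\ra$ is smooth. By Proposition~\ref{prop-reg}, the derivative of $h\mapsto F(hg)$ at $h=1$ in the direction $x$ is the left side of \eqref{eq-weak} for the triple $(\Ad(g)y,\pi(g)v,\pi(g)w)$. If $\g s_Q=\g g_\eev$, then $dF=0$, so $F$ is constant on $G^\circ$. Since $\cH^r$ is dense, $G^\circ\subseteq G_Q$.

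(ii) For $v\in\cH^r$, the map $g\mapsto\pi(g)Q_yv=Q_{\Ad(g)y}\pi(g)v$ is $C^r$ by \eqref{eq-joint}. Thus $Q_yv\in\cH^r$. Differentiating at $g=1$ gives
\[
\dd\pi(x)Q_yv=Q_{[x,y]}v+Q_y\dd\pi(x)v.
\]
Equation \eqref{eq-root} now reads $\la Q_y^2v,v\ra=\la T_yv,v\ra$, so $Q_y^2=T_y$ on $\cH^r$. This means that $2\rho^\pi(y)^2=\rho^\pi([y,y])$. Polarization in $y$ gives the remaining bracket relation.
\end{proof}

\begin{remark}
By part (i), it is enough to require Definition~\ref{def-rep}(iv) for one $g$ in each component of $G$. Hence our definition agrees with \cite[Def.~4.1]{MNS}.
\end{remark}

\begin{definition}\label{def-pre}
A \emph{pre-representation} of $(G,\g g)$ is a tuple $(\pi,\cH,\g k,\cB,\rho^\cB)$ such that:
\begin{enumerate}
\item[(i)] $\pi$ is a unitary representation of $G$ by even operators on a $\mathbb Z_2$-graded Hilbert space $\cH$, and $\cH^\infty$ is dense;
\item[(ii)] $\g k\subseteq\g g$ is a dense graded subalgebra, $\cB\subseteq\cH$ is a dense graded subspace, and $\rho^\cB:\g k\to\End_\C(\cB)$ is a representation of Lie superalgebras;
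\item[(iii)] $\la\rho^\cB(x)u,v\ra=-\la u,\dd\pi(x)v\ra$ for all $x\in\g k_\eev$, $u\in\cB$ and $v\in\cH^\infty$;
\item[(iv)] for all $y\in\g k_\ood$, the operator $S_y=\zeta^{-1}\rho^\cB(y)$ is symmetric and $\rho^\cB([y,y])$ is essentially skew-adjoint;
\item[(v)] the elements $x\in\g k_\eev$ for which $\rho^\cB(x)$ is essentially skew-adjoint generate a dense subalgebra of $\g g_\eev$;
\item[(vi)] every component of $G$ contains a \emph{compatible} element, that is, an element $g$ with $\Ad(g)\g k_\ood\subseteq\g k_\ood$, $\pi(g)^{-1}\cB\subseteq\cB$, and $\pi(g)S_y\pi(g)^{-1}=S_{\Ad(g)y}$ on $\cB$ for all $y\in\g k_\ood$.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite[Def.~4.2]{MNS} and \cite[Def.~6.4]{NeSa1} one has $\g k=\g g$, and every even element acts by the restriction of the corresponding Stone generator to a core. These are special cases of Definition~\ref{def-pre}. We do not assume that $\cB\subseteq\cH^\infty$.

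The density of $\cH^\infty$ is part of the conclusion of the Stability Theorem. For Banach--Lie groups it follows from the other axioms of \cite{MNS}, but in general it does not. For example, let $G=L^\infty([0,1],\R)$, with the $L^1$-norm, act on $\cB=\cH=L^2([0,1])$ by $\pi(x)v=e^{ix}v$. All generators are bounded. A smooth vector $v$ would satisfy $\|xv\|_2\leq C\|x\|_1$ for all $x$, which forces $v=0$.
\end{remark}

\begin{lemma}\label{lem-ext}
Assume conditions \textup{(i)--(iv)} of Definition~\ref{def-pre}. Then each $S_y$ is essentially self-adjoint, and there is a family $Q$ of square roots on $\cH^\infty$ with $Q_y\prec\overline{S_y}$ for all $y\in\g k_\ood$. The group $G_Q$ contains every compatible element. The algebra $\g s_Q$ contains every $x\in\g k_\eev$ for which $\rho^\cB(x)$ is essentially skew-adjoint.
\end{lemma}

\begin{proof}
If $x\in\g k_\eev$ and $\rho^\cB(x)$ is essentially skew-adjoint, then (iii) gives
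\begin{equation}\label{eq-core}
\dd\pi(x)\prec-\rho^\cB(x)^*=\overline{\rho^\cB(x)}.
\end{equation}
Let $y\in\g k_\ood$. Since $S_y^2=-\frac i2\rho^\cB([y,y])$, Lemma~\ref{lem-op}(ii) and \eqref{eq-core} show that $\overline{S_y}$ is self-adjoint and that $T_y\prec\overline{S_y}^{\,2}$. So $\overline{S_y}$ is defined on $\cH^\infty$. Its restriction $Q_y$ to this space is odd and symmetric, and satisfies \eqref{eq-root}. It is linear in $y$, because $\la Q_yv,u\ra=\la v,S_yu\ra$ for all $u\in\cB$. By \eqref{eq-root}, each map $y\mapsto Q_yv$ is continuous on $\g k_\ood$. It therefore extends continuously to $\g g_\ood$, and the extensions form a family of square roots.

Let $g$ be compatible and $y\in\g k_\ood$. The self-adjoint operator $\pi(g)\overline{S_y}\pi(g)^{-1}$ extends $S_{\Ad(g)y}$, so it is the closure of that operator. Restricting to $\cH^\infty$ and using continuity in $y$, we get $g\in G_Q$.

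Finally, let $x$ be as in \eqref{eq-core}. For $y\in\g k_\ood$, $v\in\cH^\infty$ and $u\in\cB$ we have
\[
\la Q_yv,\rho^\cB(x)u\ra=\la v,\rho^\cB(x)S_yu-S_{[x,y]}u\ra=-\la Q_y\dd\pi(x)v+Q_{[x,y]}v,u\ra.
\]
Given $w\in\cH^\infty$, relation \eqref{eq-core} provides $u_n\in\cB$ with $u_n\to w$ and $\rho^\cB(x)u_n\to\dd\pi(x)w$. Passing to the limit gives \eqref{eq-weak} for $y\in\g k_\ood$, and by continuity for all $y\in\g g_\ood$.
\end{proof}

\begin{theorem}[Stability Theorem]\label{thm-stab}
Let $(\pi,\cH,\g k,\cB,\rho^\cB)$ be a pre-representation of an arbitrary Lie supergroup $(G,\g g)$. If $r=\omega$, assume that $\cH^\omega$ is dense. Then there is a unique $C^r$ unitary representation $(\pi,\rho^\pi,\cH)$ of $(G,\g g)$ such that
\[
\rho^\pi(y)\prec\overline{\rho^\cB(y)}\qquad\text{for all }y\in\g k_\ood.
\]
For every $x\in\g k$, the operators $\rho^\pi(x)$ and $\rho^\cB(x)$ agree on $\cB\cap\cH^r$.
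\end{theorem}

\begin{proof}
Take $Q$ from Lemma~\ref{lem-ext}. By Definition~\ref{def-pre}(v) and Proposition~\ref{prop-roots}(i), we have $\g s_Q=\g g_\eev$ and $G^\circ\subseteq G_Q$. By Definition~\ref{def-pre}(vi), $G_Q=G$. Proposition~\ref{prop-roots}(ii), applied to the restriction of $Q$ to $\cH^r$, gives $\rho^\pi$.

The stated condition determines $\rho^\pi$ on $\g k_\ood$. In any $C^r$ unitary representation the maps $y\mapsto\rho^\pi(y)v$ are continuous by \eqref{eq-root}, so $\rho^\pi$ is unique. The last assertion is clear for odd $x$. For even $x$ it follows from Definition~\ref{def-pre}(iii) and the skew-symmetry of $\dd\pi(x)$.
\end{proof}

\begin{remark}
If $y\in\g k_\ood$ and $[y,y]$ is integrable, then $\zeta^{-1}\rho^\pi(y)$ is essentially self-adjoint by Lemma~\ref{lem-op}. Hence $\rho^\pi(y)$ and $\rho^\cB(y)$ have the same closure. This recovers the formulation of \cite[Thm.~4.10(ii)]{MNS}.
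\end{remark}

For analytic $(G,\g g)$, let $\Rep^\infty_a(G,\g g)$ be the full subcategory of those objects of $\Rep^\infty(G,\g g)$ for which $\cH^\omega$ is dense.

\begin{corollary}
Restriction to $\cH^\omega$ defines a functor $\Rep_a^\infty(G,\g g)\to\Rep^\omega(G,\g g)$. It is an isomorphism if $[y,y]$ is integrable for all $y\in\g g_\ood$.
\end{corollary}

\begin{proof}
The functor exists by Proposition~\ref{prop-roots}(ii). Now assume that the squares are integrable. By Lemma~\ref{lem-op}(i), an object of $\Rep^\omega(G,\g g)$ satisfies the hypotheses of Lemma~\ref{lem-ext} with $\cB=\cH^\omega$ and $\g k=\g g$, and every $g\in G$ is compatible. So it extends to $\cH^\infty$ by Proposition~\ref{prop-roots}(ii). The extension is unique, because every symmetric extension of $S_y$ is contained in $\overline{S_y}$. A bounded operator which intertwines the operators $S_y$ also intertwines their closures. Hence the morphisms are the same.
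\end{proof}

\begin{theorem}[Restriction Theorem]\label{thm-res}
Let $(\phi,\varphi):(H,\g h)\to(G,\g g)$ be a morphism of Lie supergroups such that $\varphi([y,y])$ is integrable for all $y\in\g h_\ood$. This holds in particular if $G$ or $H$ has an exponential function. Let $(\pi,\rho^\pi,\cH)$ be a $C^r$ unitary representation of $(G,\g g)$, and put $\sigma=\pi\circ\phi$. Then there is a unique $C^r$ unitary representation $(\sigma,\rho^\sigma,\cH)$ of $(H,\g h)$ such that
\begin{equation}\label{eq-res}
\rho^\pi(\varphi(x))\prec\rho^\sigma(x)\qquad\text{for all }x\in\g h.
\end{equation}
This defines a functor $\Rep^r(G,\g g)\to\Rep^r(H,\g h)$.
\end{theorem}

\begin{proof}
Let $\cB$ be the space of $C^r$ vectors of $\pi$. It is dense and consists of $C^r$ vectors of $\sigma$. The tuple $(\sigma,\cH,\g h,\cB,\rho^\pi\circ\varphi)$ satisfies (i)--(iii) of Definition~\ref{def-pre}. It satisfies (iv) by Lemma~\ref{lem-op}(i), since $\cB$ is $G$-invariant. Every element of $H$ is compatible. Thus Lemma~\ref{lem-ext} and Proposition~\ref{prop-roots}(ii) give $\rho^\sigma$. Uniqueness and functoriality follow as in the preceding proof.
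\end{proof}

\section{Unitary representations without a restriction}\label{sec-counter}

By \eqref{eq-root}, a vector fixed by $H$ must be annihilated by $\g h_\ood$. We construct examples in which this is impossible.

Let $\cL$ be a separable Hilbert space, $\xi\in\cL$ a unit vector, and $P$ the projection onto $\C\xi$. Put $\cK=\ell^2(\N_0,\cL)$. A \emph{matrix} is a family $a=(a_{ij})_{i,j\geq0}$ of bounded operators on $\cL$. We put $(a^*)_{ij}=a_{ji}^*$, and we multiply matrices and sequences by the usual formulas. Define $v\in\cK$ and a matrix $b$ by
\[
v_i=2^{-i}\xi,\qquad b_{ii}=c_iP,\qquad b_{i,i+1}=-2c_iP,\qquad c_i=\tfrac13(4^{i+1}-1),
\]
all other entries being zero. Since $c_0=1$ and $c_{i+1}=4c_i+1$, we have
\begin{equation}\label{eq-b}
bv=0,\qquad b^*v=v.
\end{equation}

A \emph{locally convex $*$-algebra} has jointly continuous multiplication and a continuous involution, and need not be unital. For such an algebra $C$ put
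\[
\g u(C)=\{x\in C:x^*=-x\},\qquad \mathrm U(C)=\{g\in1+C:g^*g=gg^*=1\}.
\]
We need data with the following properties.
\begin{enumerate}
\item[(M1)] $A$ is a locally convex $*$-algebra of matrices which contains $b$. It is a Fr\'echet space or an inductive limit of Banach spaces. Some space of sequences containing $\cK$ is an $A$-module. For $w\in\cK$ the maps $a\mapsto(aw)_i$ are continuous, and $Aw\subseteq\cK$ if $w$ has finite support.
\item[(M2)] $R$ is a locally convex $*$-algebra, continuously included in $A$ as a $*$-subalgebra. We have $Rv=0$ and $b^*b,bb^*\in R$. Left multiplication by $b$ and by $b^*$ maps $R$ continuously into itself.
\item[(M3)] There is a locally convex space $E$, and for $C\in\{A,R\}$ there is a $C^r$ Lie group $U_C$ with a homomorphism $\iota:U_C\to\mathrm U(C)$ which is $C^r$ as a map into $1+C$. As a locally convex space $\Lie(U_C)=\g u(C)\times E$, the differential of $\iota$ at $1$ is the first projection, and
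\[
\Ad(g)(x,e)=(\iota(g)x\iota(g)^*,e).
\]
There is an injective $C^r$ homomorphism $U_R\to U_A$ which commutes with $\iota$ and whose differential at $1$ is the inclusion.
\end{enumerate}

\begin{lemma}\label{lem-counter}
Data satisfying \textup{(M1)--(M3)} give a Lie supergroup $(G,\g g)$, an integral subsupergroup $(H,\g h)$, and a $C^r$ unitary representation of $(G,\g g)$ for which no $C^r$ unitary representation of $(H,\g h)$ satisfies \eqref{eq-res}.
\end{lemma}

\begin{proof}
The matrices
\[
\begin{pmatrix}x_0&\zeta a^*\\ \zeta a&x_1\end{pmatrix},\qquad x_0,x_1\in\g u(A),\quad a\in A,
\]
form a real Lie superalgebra under the supercommutator, the diagonal part being even. Let $\g g$ be its direct sum with a central even copy of $E^2$. The group $G=U_A^2$ acts by conjugation with $\diag(\iota(g_0),\iota(g_1))$, and $(G,\g g)$ is a Lie supergroup.

Put $H=U_R^2$, and define $\g h$ in the same way with $x_0,x_1\in\g u(R)$ and $a\in\R b\oplus R$. This sum is direct by \eqref{eq-b}, and we give it the product topology. By (M2), the products $a^*a'$ and $aa'^*$ of elements of $\R b\oplus R$ lie in $R$ and depend continuously on $(a,a')$. The same holds for products of $a$ with elements of $R$ on either side. Hence $(H,\g h)$ is a Lie supergroup, and it is an integral subsupergroup of $(G,\g g)$.

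Each $g\in\mathrm U(A)$ is isometric on finitely supported sequences, and so is $g^*$. Thus $g$ acts unitarily on $\cK$. We obtain a representation $\pi$ of $G$ on the graded space $\cH=\cK\oplus\cK$. The space $\cD=\{w\in\cK:Aw\subseteq\cK\}$ is dense and $A$-invariant. For $w\in\cD$, the map $A\to\cK$, $a\mapsto aw$, is continuous by the closed graph theorem. So $w$ is a $C^r$ vector for $U_A$. Conversely, let $w$ be a smooth vector. Computing coordinatewise, its derivative in the direction $x\in\g u(A)$ is $xw$. Since $A=\g u(A)+i\g u(A)$, we get $w\in\cD$. Therefore $\cH^r=\cD\oplus\cD$. The skew-symmetry of the derived representation gives $\la aw,w'\ra=\la w,a^*w'\ra$ on $\cD$. Hence the matrix action $\rho^\pi$ of $\g g$, with $E^2$ acting by zero, defines a $C^r$ unitary representation.

Suppose that $\rho^\sigma$ satisfies \eqref{eq-res}. Let $y\in\g h_\ood$ be the element with $a=b$, and put $Q=\zeta^{-1}\rho^\sigma(y)$. The vector $(0,v)$ is fixed by $H$, so it is a $C^r$ vector of $\sigma$. By \eqref{eq-root}, $Q(0,v)=0$. But for $w=(\xi,0,0,\ldots)\in\cD$ we have
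\[
\la Q(w,0),(0,v)\ra=\la bw,v\ra=1.
\]
This contradicts the symmetry of $Q$.
\end{proof}

\begin{theorem}\label{thm-counter}
The integrability hypothesis in Theorem~\ref{thm-res} cannot be omitted.
\begin{enumerate}
\item[(i)] There is a smooth unitary representation of a Fr\'echet--Lie supergroup which has no restriction to a certain integral Fr\'echet--Lie subsupergroup.
\item[(ii)] There are an analytic Lie supergroup and an analytic integral subsupergroup, both modeled on complete spaces, for which restriction fails both for $r=\infty$ and for $r=\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-counter} to the data of Propositions~\ref{prop-F} and~\ref{prop-an}, respectively. Data for $r=\omega$ are also data for $r=\infty$.
\end{proof}

By Theorem~\ref{thm-res}, none of the groups $G$ and $H$ in these examples has an exponential function.

\appendix

\section{Fr\'echet--Lie groups of unitary matrices}\label{app-F}

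Here we take the unitary group of a Banach algebra and change its chart by applying $\sinh$ to each coordinate. The group and its topology stay the same, but the Lie algebra becomes much larger.

Let $\cL=\C$. Put $m_i=(i+1)^2$, $\mu_{ij}=m_i+m_j$ and $d_{ij}=|m_i-m_j|$. Let $A$ be the Fr\'echet space of matrices with
\[
\|a\|_\delta=\sup_{i,j}|a_{ij}|\,e^{d_{ij}-\delta\mu_{ij}}<\infty\qquad\text{for all }\delta>0.
\]
Let $A_\circ\subseteq A$ be the Banach space of matrices with $|a_{ij}|\mu_{ij}e^{d_{ij}}\to0$ as $i+j\to\infty$, with the corresponding supremum norm. For $\delta\leq\frac13$ we have
\[
d_{ik}+d_{kj}\geq(1-2\delta)d_{ij}+2\delta(2m_k-\mu_{ij})\geq d_{ij}+4\delta m_k-4\delta\mu_{ij}.
\]
Hence $\|aa'\|_{5\delta}\leq\|a\|_\delta\|a'\|_\delta\sum_ke^{-2\delta m_k}$, and $A$ is a locally convex $*$-algebra. From $\mu_{ik}\mu_{kj}\geq m_k\mu_{ij}$ we get $\|aa'\|\leq2\|a\|\|a'\|$ for the norm of $A_\circ$. Finite matrices are dense in $A_\circ$, so after rescaling the norm it is a Banach $*$-algebra.

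The inequality $d_{ij}\geq3\delta(m_j-m_i)$ shows that $A$ acts continuously, with absolutely convergent sums, on the sequences $w$ such that $\sup_i|w_i|e^{-\delta m_i}<\infty$ for all $\delta>0$. The columns of elements of $A$ are square summable, and $1,b\in A$. Thus (M1) holds.

Put $\Lambda=\diag(e^{-4i})_{i\geq0}$ and $L=\Lambda b$. Then $\Lambda^{\pm1}\in A$ and $L\in A_\circ$. The map $\lambda(a)=L^*aL$ is injective, because $L$ is bidiagonal with nonzero diagonal. Let
\[
R=\lambda(A)=b^*Ab,\qquad R_\circ=\lambda(A_\circ),
\]
with the topologies transported by $\lambda$. Since $\lambda(a)\lambda(a')=\lambda(aLL^*a')$, these are a Fr\'echet $*$-algebra and a Banach $*$-algebra. The inclusions $R_\circ\to R\to A$ and $R_\circ\to A_\circ$ are continuous. Comparing entries and using $c_{i+1}+4c_{i-1}=5c_i$, where $c_{-1}=0$, we find
\[
bb^*=b^*Db,\qquad D=\diag(c_{i+1}/c_i)\in A.
\]
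Therefore $b(b^*ab)=b^*(Dba)b$. Together with $b^*(b^*ab)=b^*(b^*a)b$ and $bv=0$, this proves (M2).

We use the real and imaginary parts of the numbers $\mu_{ij}^2e^{d_{ij}}a_{ij}$ as coordinates $a_\alpha$, and write $\mu_\alpha$ for the corresponding $\mu_{ij}$. In these coordinates $A$ is defined by the norms $|a|_\delta=\sup_\alpha|a_\alpha|e^{-\delta\mu_\alpha}$. The coordinatewise product $\odot$ is continuous on $A$. The space $A_\circ$ is given by $a_\alpha=o(\mu_\alpha)$, with the equivalent norm $\sup_\alpha|a_\alpha|/\mu_\alpha$. Let $\psi$ apply $\arsinh$ to each coordinate. Call a map from a manifold into $A_\circ$ \emph{good} if it is continuous into $A_\circ$ and smooth into $A$.

\begin{lemma}\label{lem-sinh}
The map $\psi$ is a homeomorphism $A\to A_\circ$ which takes $\g u(A)$ onto $\g u(A_\circ)$. A map $f$ into $A$ is smooth if and only if $\psi\circ f$ is good. The differential at $0$ of $\psi:A\to A$ is the identity.
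\end{lemma}

\begin{proof}
The inequality $|\arsinh s-\arsinh t|\leq2\log(1+|s-t|)$ gives
\[
|\psi(a)_\alpha-\psi(a')_\alpha|\leq2\log(1+|a-a'|_\delta)+2\delta\mu_\alpha
\]
for every $\delta>0$. So $\psi$ maps $A$ continuously into $A_\circ$. The inequality $|e^s-e^t|\leq|s-t|e^{|s|+|s-t|}$ shows that the coordinatewise exponential $\mathrm{Exp}$ maps $A_\circ$ continuously into $A$. Hence so does the coordinatewise $\sinh$, which is the inverse of $\psi$. Since $\arsinh$ is odd, $\psi$ commutes with $a\mapsto-a^*$.

Let $\chi:\R\to\R$ have bounded derivatives of all positive orders. Applied coordinatewise, it is Lipschitz for each $|\cdot|_\delta$. By Taylor's formula its derivative at $a$ in the direction $h$ is $\chi'(a)\odot h$, because $h\odot h\in A$. By induction it is smooth on $A$. Taking $\chi=\arsinh$, we see that $\psi\circ f$ is good for smooth $f$, and we obtain the last assertion.

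Conversely, let $\theta$ be good. Then $\mathrm{Exp}\circ\theta$ is continuous into $A$. Apply the identity
\[
\mathrm{Exp}(a')-\mathrm{Exp}(a)=(a'-a)\odot\int_0^1\mathrm{Exp}\big(a+s(a'-a)\big)\,ds\qquad(a,a'\in A_\circ)
\]
to the difference quotients of $\mathrm{Exp}\circ\theta$. The integral tends to $\mathrm{Exp}(a)$ in $A$ as $a'\to a$ in $A_\circ$. Hence $d(\mathrm{Exp}\circ\theta)=d\theta\odot(\mathrm{Exp}\circ\theta)$, and by induction $\mathrm{Exp}\circ\theta$ is smooth. The same holds for $-\theta$, so $\psi^{-1}\circ\theta$ is smooth.
\end{proof}

Via $\lambda$, the notion of a good map and Lemma~\ref{lem-sinh} carry over to the pair $(R,R_\circ)$.

\begin{proposition}\label{prop-F}
The Fr\'echet algebras $A$ and $R$ satisfy \textup{(M1)--(M3)} with $r=\infty$ and $E=0$.
\end{proposition}

\begin{proof}
For $C\in\{A,R\}$ let $U_C=\mathrm U(C_\circ)$, with the norm topology. Good maps into $C_\circ$ are closed under sums, matrix products and adjoints. If $\theta$ is good and takes values in a small ball of $C_\circ$, then $(1+\theta)^{-1}-1$ is good. Indeed, it is continuous into $C_\circ$ by the Neumann series. The resolvent identity then gives the derivative $-(1+\theta)^{-1}d\theta\,(1+\theta)^{-1}$ in $C$, and smoothness follows by induction.

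The Cayley transform $c(x)=(1+x/2)(1-x/2)^{-1}$ is a homeomorphism from a small open $0$-neighborhood of $\g u(C_\circ)$ onto an open $1$-neighborhood $N$ of $U_C$. Its inverse is $g\mapsto2(g-1)(g+1)^{-1}$. We parametrize $N$ by $c\circ\psi$, which is defined on an open $0$-neighborhood of $\g u(C)$. By Lemma~\ref{lem-sinh} and the preceding paragraph, a map $g$ into $N$ is smooth in this chart if and only if $g-1$ is good.

The condition that $g-1$ be good holds for constant maps and is preserved by products and by $g\mapsto g^{-1}=g^*$. Hence the left translates of our chart form an atlas, the smooth maps into $U_C$ are exactly the maps satisfying this condition, and $U_C$ is a Lie group. The inclusion $\iota:U_C\to1+C$ is smooth, and its differential at $1$ is the identity of $\g u(C)$. The formula for $\Ad$ follows. A good map into $R_\circ$ is good as a map into $A_\circ$, so the inclusion $U_R\to U_A$ is smooth.
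\end{proof}

\section{Analytic Lie groups of unitary matrices}\label{app-an}

The charts of Appendix~\ref{app-F} are only smooth, so the analytic example needs another construction. We show that certain groups of banded unitary matrices are, piece by piece, retracts of vector spaces. They become manifolds after multiplication with a vector space. A topological counterpart of this last step is Toru\'nczyk's theorem on absolute retracts \cite{To}.

An \emph{LB-space} is a Hausdorff locally convex inductive limit of an increasing sequence of real Banach spaces, called its steps. We call a map between LB-spaces \emph{entire} if it sends each step into a step, by a map which extends to a holomorphic map of the complexified steps that is bounded on bounded sets. Entire maps are closed under composition. Dahmen \cite[Thm.~A]{Da} proved the following for complex LB-spaces with contractive inclusions: a map which is holomorphic and bounded on the ball of a fixed radius in each step is complex analytic on the union of these balls. Consequently, entire maps are analytic.

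Let $\cL_1=\C\xi$ and $\cL_{n+1}=\cL_n\oplus\cL_n\oplus\cdots$, with $\cL_n$ embedded as the first summand. Let $\cL$ be the completion of $\bigcup_n\cL_n$, and put $\cK_n=\ell^2(\N_0,\cL_n)$. Define weights by $\nu_1(i)=e^i$ and $\nu_{k+1}=e^{\nu_k}$. Let $A_n$ be the space of matrices $a$ such that:
\begin{itemize}
\item the entries are operators on $\cL_n$, extended by zero on $\cL_n^\perp$;
\item $a_{ij}=0$ for $|i-j|>n$;
\item $\sup_{i,j}\|a_{ij}\|/\nu_k(i)<\infty$ for some $k$.
\end{itemize}
These norms make each $A_n$, and $A=\bigcup_nA_n$, into LB-spaces. Compressing the entries to $\cL_n$ and discarding those with $|i-j|>n$ gives an entire linear projection $\tau_n:A\to A_n$.

For all constants $c,l$ we have $\exp(c\,\nu_k(i+l))=O(\nu_{k+2}(i))$. Hence multiplication in $A$ is entire. For the same reason, $x\mapsto e^x-1$ is entire on the matrices in $A$ which are block diagonal for a fixed partition of $\N_0$ into intervals of bounded length. Let
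\[
R=\{a\in A:av=a^*v=0\},
\]
with the LB-topology given by its intersections with the steps of $A$. Banded matrices act on all sequences, so (M1) holds, and (M2) follows from \eqref{eq-b}.

Fix $C\in\{A,R\}$ and put $X=\mathrm U(C)-1$. The next proof uses the rotation trick and the infinite swindle familiar from Kuiper's theorem \cite{Ku}. The splitting of $g\oplus g^{-1}$ into local factors follows an idea of \cite{ANW}.

\begin{lemma}\label{lem-retr}
For every $n$ there are an $n'$ and an entire map $f_n:A_n\to A_{n'}$ which takes values in $X$ and is the identity on $X\cap A_n$. It can be chosen so that its differential $\ell_n$ at $0$ takes values in $\g u(C)$ and is the identity on $\g u(C)\cap A_n$.
\end{lemma}

\begin{proof}
Let $I_m=[2nm,2n(m+1))\cap\N_0$. For $m\geq1$ let $v^m$ be the part of $v$ on the sites $i<2nm$. If $C=A$, put $\Pi=1$. If $C=R$, let $\Pi$ be the projection onto the orthogonal complement of all $v^m$. In both cases $\Pi$ is block diagonal for the $I_m$, and $\ker\Pi\subseteq\cK_1$. Let $X_\Pi=\{a\in X:a=\Pi a\Pi\}$.

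\emph{Step 1. For each $N$ there is an entire map $s_N$ on $A_N$ which takes values in $X_\Pi$ and is the identity on $X_\Pi\cap A_N$.}

For $a\in A_N$, regard $t=\Pi(1+a)\Pi$ as a matrix over $\cL_N$. For $0\leq c\leq2N$ let $P_c$ be the projection onto the sites in those $I_m$ with $m\equiv c$ modulo $2N+1$. On $\cK_N\oplus\cK_N$ put
\[
J(t)=\begin{pmatrix}0&t\\-t^*&0\end{pmatrix},\qquad W(a)=\prod_{c=0}^{2N}\exp\Big(\frac\pi2J(tP_c)\Big),\qquad Z(a)=W(a)W(0)^{-1}.
\]
The matrix $J(tP_c)$ is skew. It is block diagonal for the blocks $I_{m-N}\cup\cdots\cup I_{m+N}$ with $m\equiv c$, and it vanishes on $\ker\Pi\oplus\ker\Pi$. So $Z(a)$ is unitary and fixes this space pointwise, and $Z-1$ is entire.

Suppose that $a\in X_\Pi$ and $g=1+a$. Then $t^*t=tt^*=\Pi$, so $J(tP_c)J(tP_{c'})=0$ for $c\neq c'$. Hence $W(a)=\exp(\frac\pi2J(t))$, which equals $J(t)$ on the range of $\Pi\oplus\Pi$. It follows that $Z(a)=g\oplus g^*$.

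On $\cK_{N+1}=\cK_N\oplus\cK_N\oplus\cdots$ define
\[
1+s_N(a)=\big(Z(a)\oplus Z(a)\oplus\cdots\big)\big(1\oplus Z(a)\oplus Z(a)\oplus\cdots\big).
\]
This is always unitary and fixes $\ker\Pi$ pointwise. For $a\in X_\Pi$ it equals $g\oplus1\oplus1\oplus\cdots$, as required. If $C=A$ we take $f_n=s_n$.

\emph{Step 2. Construction of $f_n$ for $C=R$.}

The windows $O_m=[2nm-n,2nm+n)$, $m\geq1$, are disjoint. Let $p_m$ and $q_m$ be the parts of $v^m$ and $v$ in $O_m$. Let $z_m$ be the component of $p_m$ orthogonal to $q_m$. Its norm is a fixed positive multiple of $4^{-nm}$. For $a\in A_n$ let $\delta_m(a)$ be the orthogonal projection of $av^m$ onto the space of vectors in $\cK_n$ which are supported in $O_m$ and orthogonal to $q_m$. If $a\in R\cap A_n$, then $av^m=-a(v-v^m)$ is supported in $O_m$ and orthogonal to $v$. In that case $\delta_m(a)=av^m$.

Choose unit vectors $\eta_m\in\cK_{n+1}\ominus\cK_n$ supported in $O_m$. Put $u_m(a)=(z_m+\delta_m(a))/\|z_m\|$ and
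\[
Y(a)=\frac\pi2\sum_{m\geq1}\Big(\la\cdot,\eta_m\ra u_m(a)-\la\cdot,u_m(a)\ra\eta_m\Big),\qquad k(a)=e^{Y(a)}e^{-Y(0)}.
\]
The map $Y$ is real affine and entire. Its values are skew and block diagonal, and they annihilate $v$ and every $v^m-z_m$. So $k-1$ is entire with values in $X$.

Suppose that $a\in X\cap A_n$. Then $\|v^m+\delta_m(a)\|=\|v^m\|$ and $\la v^m,\delta_m(a)\ra=\la z_m,\delta_m(a)\ra$, so $u_m(a)$ is a unit vector. Thus $e^{Y(a)}\eta_m=u_m(a)$, and $k(a)z_m=z_m+\delta_m(a)$. Hence $k(a)v^m=(1+a)v^m$ for all $m$. This says that $a'=k(a)^{-1}(1+a)-1$ lies in $X_\Pi$.

For a suitable $N$, the map $a\mapsto a'$ is entire from all of $A_n$ to $A_N$. We define $f_n$ by $1+f_n(a)=k(a)(1+s_N(a'))$.

\emph{Step 3. The differential.}

Since $f_n(0)=0$ and $f_n$ takes values in $X$, the map $\ell_n$ takes values in $\g u(C)$. We claim that each $x\in\g u(C)\cap A_n$ is a sum of block diagonal elements of $\g u(C)$, with entries acting on $\cL_n$ and blocks of length at most $4n$.

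If $C=R$, then $\la\delta_m(x),z_m\ra=\la xv^m,v^m\ra$ is purely imaginary. So on the span of $z_m$ and $\delta_m(x)$ there is a skew operator $y_m$ with $y_mz_m=\delta_m(x)$, of norm at most $3\|\delta_m(x)\|/\|z_m\|$. Extend it by zero. Then $y=\sum_my_m\in\g u(R)$ is block diagonal, and $x-y$ annihilates every $v^m$. If $C=A$, put $y=0$. In both cases $x-y$ is block tridiagonal for the $I_m$, and if $C=R$ each of its blocks annihilates $v$. Its compression to the blocks $I_{2m}\cup I_{2m+1}$ therefore lies in $\g u(C)$. The remainder is block diagonal for the blocks $I_0$ and $I_{2m+1}\cup I_{2m+2}$. This proves the claim.

For each summand $x'$, the curve $s\mapsto e^{sx'}-1$ lies in $X\cap A_{4n}$. Hence $\ell_{4n}(x)=x$. We finish by replacing $f_n$ with the restriction of $f_{4n}$ to $A_n$.
\end{proof}

\begin{proposition}\label{prop-an}
The algebras $A$ and $R$ satisfy \textup{(M1)--(M3)} with $r=\omega$, and the spaces $A$, $R$ and $E$ are complete.
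\end{proposition}

\begin{proof}
Pass to a subsequence of the $A_n$ and renumber, so that $f_n(A_n)\subseteq A_{n+1}$ for both choices of $C$. Let $E$ be the LB-space $\bigoplus_nA_n$. For $e\in E$ define
\[
y_1=e_1,\qquad y_{n+1}=f_n(y_n)+e_{n+1}.
\]
If $e_n=0$ for $n>N$, then $y_n$ has a constant value $y_\infty\in X$ for $n>N$. Hence
\[
\Phi:E\to A\times E,\qquad\Phi(e)=\big(y_\infty,(y_n-\tau_ny_\infty)_n\big)
\]
is entire. It is a bijection onto $X\times E$. The preimage of $(a,z)$ is given by
\[
y_n=\tau_na+z_n,\qquad e_1=y_1,\qquad e_{n+1}=y_{n+1}-f_n(y_n).
\]
Here $e_{n+1}=0$ as soon as $a\in X\cap A_n$ and $z_n=z_{n+1}=0$. So on the intersection of $X\times E$ with any step, only finitely many of these formulas are needed. We conclude:
\begin{itemize}
\item[$(*)$] if $F$ is an entire map into $A\times E$ with values in $X\times E$, then $\Phi^{-1}\circ F$ is entire.
\end{itemize}

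Let $U_C$ be the direct product of $\mathrm U(C)=1+X$ and the additive group $E$, with $\Phi^{-1}$ as a global chart. By $(*)$, multiplication, inversion and the inclusion $U_R\to U_A$ are entire in these charts, and hence analytic. The first projection $\iota$ is analytic into $1+C$, since $C$ meets each step of $A$ in a closed subspace.

The differential of $\Phi$ at $0$ is given by the same formulas as $\Phi$, with $\ell_n$ and $\g u(C)$ in place of $f_n$ and $X$. By Lemma~\ref{lem-retr} the argument above applies to it. So it is a bijection $E\to\g u(C)\times E$ with entire inverse, and thus a topological isomorphism. Conjugation in $U_C$ is the restriction to $X\times E$ of a linear map $(a,z)\mapsto(gag^*,z)$. The formula for $\Ad$ follows, and (M3) is proved.

An LB-space is complete if each step has a $0$-neighborhood on which all sufficiently large steps induce the same topology \cite[Thm.~6.4 and its corollary]{We}. Since $\nu_k/\nu_{k+1}\to0$, all sufficiently large steps of $A$, $R$ or $E$ induce the topology of entrywise norm convergence on the unit ball of a given step. So these spaces are complete.
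\end{proof}

\begin{thebibliography}{NeSa22}

\bibitem[ANW]{ANW} Arrighi, P., Nesme, V., Werner, R., \emph{Unitarity plus causality implies localizability}, J. Comput. System Sci. 77 (2011), 372--378.

\bibitem[BoSi]{BoSi} Bochnak, J., Siciak, J., \emph{Analytic functions in topological vector spaces}, Studia Math. 39 (1971), 77--112.

\bibitem[CCTV]{CCTV} Carmeli, C., Cassinelli, G., Toigo, A., Varadarajan, V. S., \emph{Unitary representations of super Lie groups and applications to the classification and multiplet structure of super particles}, Comm. Math. Phys. 263 (2006), 217--258.

\bibitem[Da]{Da} Dahmen, R., \emph{Analytic mappings between LB-spaces and applications in infinite-dimensional Lie theory}, Math. Z. 266 (2010), 115--140; arXiv:0807.3655.

\bibitem[GlNe]{GlNe} Gl\"ockner, H., Neeb, K.-H., \emph{Infinite-dimensional Lie groups}, arXiv:2602.12362.

\bibitem[HaSa]{HaSa} Han, Z., Saluta, F., \emph{Completeness of the model space does not force regularity for infinite-dimensional Lie groups}, arXiv:2607.28557.

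\bibitem[Ku]{Ku} Kuiper, N. H., \emph{The homotopy type of the unitary group of Hilbert space}, Topology 3 (1965), 19--30.

\bibitem[MNS]{MNS} Merigon, S., Neeb, K.-H., Salmasian, H., \emph{Categories of unitary representations of Banach--Lie supergroups and restriction functors}, Pacific J. Math. 257 (2012), 431--469. Numbering follows arXiv:1107.0988.

\bibitem[NeSa1]{NeSa1} Neeb, K.-H., Salmasian, H., \emph{Differentiable vectors and unitary representations of Fr\'echet--Lie supergroups}, Math. Z. 275 (2013), 419--451; arXiv:1208.2639.

\bibitem[NeSa2]{NeSa2} Neeb, K.-H., Salmasian, H., \emph{Positive definite superfunctions and unitary representations of Lie supergroups}, Transform. Groups 18 (2013), 803--844; arXiv:1208.2641.

\bibitem[NSZ]{NSZ} Neeb, K.-H., Salmasian, H., Zellner, C., \emph{Smoothing operators and $C^*$-algebras for infinite dimensional Lie groups}, Internat. J. Math. 28 (2017); arXiv:1505.02659.

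\bibitem[ReSi]{ReSi} Reed, M., Simon, B., \emph{Methods of modern mathematical physics. I. Functional analysis}, Academic Press, New York, 1972.

\bibitem[To]{To} Toru\'nczyk, H., \emph{Absolute retracts as factors of normed linear spaces}, Fund. Math. 86 (1974), 53--67.

\bibitem[We]{We} Wengenroth, J., \emph{Derived functors in functional analysis}, Lecture Notes in Math. 1810, Springer, Berlin, 2003.

\end{thebibliography}

\end{document}
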